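\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dpw}{dpw}
\DeclareMathOperator{\dtw}{dtw}
\DeclareMathOperator{\lbw}{lbw}
\DeclareMathOperator{\hel}{hel}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}
\newcommand{\dg}[2]{\draw[->] (#1) to[bend left=18] (#2); \draw[->] (#2) to[bend left=18] (#1);}

\title{An Excluded Tree Theorem for Directed Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the obstructions to bounded directed pathwidth. A class of digraphs has bounded directed pathwidth if and only if, for some $k$, it excludes as butterfly minors the cylindrical grid of order $k$ and four explicit kinds of trees of height $k$. If directed cycles may be contracted as well, the four kinds collapse to the bidirected complete binary tree. This is a directed analogue of the excluded forest theorem of Robertson and Seymour, and it answers two questions of Hatzel, Kwon, Lee and Wiederrecht. The proof also shows that the cycle hypergraph of a digraph determines its directed pathwidth up to a cubic polynomial.

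\noindent\textbf{Keywords:} directed pathwidth, butterfly minor, cycle hypergraph
\end{abstract}

\section{Introduction}

\emph{Pathwidth} entered structural graph theory together with its obstructions. Robertson and Seymour \cite{RS} proved that a class of graphs has bounded pathwidth if and only if it excludes some complete binary tree as a minor. Their grid theorem later did the same for treewidth. Groenland, Joret, Nadara and Walczak \cite{GJNW} tied the two parameters together: a graph of treewidth $w$ with no complete binary tree of height $k$ as a minor has pathwidth $O(wk)$.

For digraphs the picture has a gap in the middle. Directed treewidth \cite{JRST} is obstructed by cylindrical grids, as Kawarabayashi and Kreutzer \cite{KK} showed. Cycle rank, the analogue of treedepth, is obstructed by cycle chains, ladders and tree chains, as Hatzel, Kwon, Lee and Wiederrecht \cite{HKLW} showed. Between these two parameters lies the \emph{directed pathwidth} of Reed, Seymour and Thomas, see \cite{Barat}. Fradkin and Seymour \cite{FS} found its obstructions in tournaments. For general digraphs, Erde \cite{Erde} proved that large directed pathwidth forces every small arborescence as a butterfly minor. This is not a characterisation, since arborescences have directed pathwidth zero.

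Hatzel et al.\ \cite[Section 10]{HKLW} asked for the universal obstructions of directed pathwidth. They also asked the more specific question whether large directed pathwidth forces a long cycle chain or a long ladder as a butterfly minor.

\paragraph{Contribution}
We answer both questions. Large directed pathwidth forces, as a butterfly minor, a large cylindrical grid or a high tree of one of four kinds, and each of these has large directed pathwidth itself (Theorem~\ref{thm:main}). The specific question therefore has a positive answer (Corollary~\ref{cor:chain}). Two of the four kinds have to be taken with arbitrary subdivisions, because no finite set of universal obstructions exists for butterfly minors (Proposition~\ref{prop:nofinite}). Once cycles may be contracted, two families suffice: cylindrical grids and bidirected complete binary trees. In this setting, excluding the tree of height $k$ gives $\dpw(D)<60k(\dtw(D)+1)^2$.

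Our starting point is the idea of Wiederrecht \cite{W} to study a digraph through its \emph{cycle hypergraph}. There strong connectivity becomes ordinary connectivity, and directed treewidth becomes a measure of how tree-like the hypergraph is. We apply this idea to paths. The main difficulty is that the hypergraph forgets directions, while a directed path decomposition depends on them. To separate two strongly connected parts it is enough to cut the paths in one direction, and the cheap direction may change from place to place. We show that these changes cost very little. As a result, directed pathwidth is polynomially equivalent to the linear version of the directed branchwidth of \cite{W} (Theorem~\ref{thm:lbw}).

\section{Preliminaries}

Digraphs are finite and simple, but may contain \emph{digons}, that is, cycles of length two. Paths, walks and cycles are directed, and $P[u,v]$ is the subpath of $P$ from $u$ to $v$. A nonempty set $X\subseteq V(D)$ is \emph{strong} if $D[X]$ is strongly connected, so single vertices are strong. The \emph{bidirection} $\bi{G}$ of a graph $G$ replaces every edge by a digon. We write $T_k$ for the rooted complete binary tree whose leaves have depth $k$.

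\subsection{Directed Pathwidth and Minors}

\begin{definition}
A \emph{directed path decomposition} of $D$ assigns to every vertex $v$ a nonempty interval $I(v)$ of integers such that $\min I(u)\le\max I(v)$ for every edge $(u,v)$. Its \emph{bags} are the sets $\{v : j\in I(v)\}$, and its \emph{width} is the largest size of a bag minus one. The \emph{directed pathwidth} $\dpw(D)$ is the least width of such a decomposition.
\end{definition}

Thus $\dpw(\bi{G})$ is the pathwidth of $G$. For $Y\subseteq V(D)$ put $p(Y)=\dpw(D[Y])+1$, with $p(\emptyset)=0$. Deleting a vertex from $Y$ lowers $p(Y)$ by at most one. Moreover, $p(Y)$ is the maximum of $p$ over the strong components of $D[Y]$, since their decompositions can be concatenated in topological order.

A \emph{directed separation} is a pair $(A,B)$ with $A\cup B=V(D)$ and no edge from $B\setminus A$ to $A\setminus B$. Its \emph{order} is $|A\cap B|$.

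A \emph{butterfly minor} of $D$ arises by deleting vertices and edges and by contracting edges that are the only outgoing edge of their tail or the only incoming edge of their head. For a \emph{directed minor} \cite{KZ} one may in addition contract cycles, and hence strongly connected subdigraphs.

We certify butterfly minors by models as in \cite{AKKW}. A \emph{model} of $H$ in $D$ consists of an in-tree $I_v$ and an out-tree $O_v$ in $D$ for every $v\in V(H)$. These two trees have the same root and share no other vertex, and the trees of different vertices are disjoint. For every edge $(u,v)$ of $H$ there must be an edge of $D$ from $O_u$ to $I_v$. Deleting everything else and contracting the trees exhibits $H$ as a butterfly minor.

\begin{lemma}\label{lem:monotone}
If $H$ is a directed minor of $D$, then $\dpw(H)\le\dpw(D)$.
\end{lemma}

\begin{proof}
Deletions are harmless. Suppose a cycle $C$ is contracted. The intervals of its vertices cover an interval, for otherwise some edge of $C$ would jump backwards over an uncovered integer. We give this interval to the new vertex. Next suppose that we contract the only outgoing edge $(u,v)$ of $u$. If $I(u)$ and $I(v)$ meet, we use their union. Otherwise $I(u)$ precedes $I(v)$, and we use $I(v)$. The remaining case is symmetric.
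\end{proof}

The \emph{cylindrical grid of order $k$} has the vertices $(i,j)$ with $1\le i\le k$ and $j\in\mathbb{Z}_{2k}$. The edges from $(i,j)$ to $(i,j+1)$ form $k$ concentric cycles. For every $j$ the vertices $(1,j),\dots,(k,j)$ form a radial path, traversed in this order for odd $j$ and in the opposite order for even $j$.

\begin{theorem}[\cite{KK}]\label{thm:grid}
There is a function $f$ such that every digraph $D$ with $\dtw(D)\ge f(k)$ contains the cylindrical grid of order $k$ as a butterfly minor.
\end{theorem}

We need only one other fact about directed treewidth. A \emph{haven of order $k$} chooses a strong component of $D-S$ for every set $S$ of fewer than $k$ vertices, such that the component chosen for $S'$ lies in the one chosen for $S$ whenever $S\subseteq S'$. If such a haven exists, then $\dtw(D)\ge k-1$ \cite{JRST}.

\subsection{The Cycle Hypergraph}

The hyperedges of the \emph{cycle hypergraph} of $D$ are the vertex sets of the cycles of $D$. The strong sets with at least two vertices are exactly the unions of families of hyperedges with connected intersection graph \cite{W}. Hence the following two parameters depend only on this hypergraph.

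\begin{definition}
Let $\hel(D)$ be the least $b$ such that every family of pairwise intersecting strong sets has a hitting set of size at most $b$.

The \emph{cuts} of an ordering $v_1,\dots,v_n$ of $V(D)$ are the partitions into $\{v_1,\dots,v_i\}$ and the rest. A cycle \emph{crosses} a cut if it meets both sides. The \emph{linear directed branchwidth} $\lbw(D)$ is the least $\ell$ for which there is an ordering such that, for each cut, some $\ell$ or fewer vertices hit all crossing cycles.
\end{definition}

The second parameter is the directed branchwidth of \cite{W} with the tree replaced by a linear order. The first is a Helly-type parameter, and it does not increase when we pass to induced subdigraphs. Note that a strong set which meets both sides of a cut contains a crossing cycle.

\begin{lemma}\label{lem:helly}
Every digraph $D$ satisfies
\[
\hel(D)\le\dtw(D)+1\qquad\text{and}\qquad\hel(D)\le\lbw(D)+1\le\dpw(D)+2 .
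\]
\end{lemma}

\begin{proof}
Consider a family of pairwise intersecting strong sets. Suppose it has no hitting set of size less than $k$. For $|S|<k$, the members that avoid $S$ lie in a single strong component of $D-S$. These components form a haven of order $k$, which proves the first inequality.

In any ordering the members span pairwise intersecting intervals, and these have a common position $i$. Every member contains $v_i$ or a cycle crossing the $i$-th cut. This proves the second inequality.

For the third, take an optimal directed path decomposition and sort the vertices by $\min I(v)$. A cycle crossing the $i$-th cut has an edge from the later side to the earlier side. The head of this edge lies in the bag with index $\min I(v_i)$.
\end{proof}

\section{Directed Pathwidth and the Cycle Hypergraph}

In this section we bound $\dpw(D)$ in terms of $\hel(D)$ and the amount of branching in the cycle hypergraph. We first treat families of strong sets that do not branch at all, because each of them meets every path between two fixed vertices. All questions of direction are settled there. We then measure branching by a recursion and apply the first step at each of its levels.

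\subsection{Sweeps and Barriers}

A \emph{sweep of order $c$} is a sequence $(A_0,B_0),\dots,(A_m,B_m)$ of directed separations of order at most $c$ that starts with $(\emptyset,V(D))$ and ends with $(V(D),\emptyset)$. The separations need not be nested. The \emph{gaps} of the sweep are the sets $G_i=V(D)\setminus(A_{i-1}\cup B_i)$. The next lemma is the uncrossing argument of Bienstock and Seymour \cite{BS}, which Bar\'at \cite{Barat} adapted to digraphs.

\begin{lemma}\label{lem:sweep}
For every sweep of order $c$ and every $Y\subseteq V(D)$ there is a gap $G_i$ with $p(Y)\le p(Y\cap G_i)+2c$.
\end{lemma}

\begin{proof}
After intersecting everything with $Y$ we may assume $Y=V(D)$. Consider all sweeps of order $c$ and of the same length whose gaps are contained in the respective gaps of the given sweep. Choose one that minimises the sum of the orders and, subject to this, $\sum_i(|A_i|-|B_i|)$.

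We claim that $A_{i-1}\subseteq A_i$ and $B_{i-1}\supseteq B_i$ for all $i$. If this fails for some $i$, then $1<i<m$. The pairs
\[
J=(A_{i-1}\cup A_i,\ B_{i-1}\cap B_i)\qquad\text{and}\qquad M=(A_{i-1}\cap A_i,\ B_{i-1}\cup B_i)
\]
are directed separations, and their orders have the same sum as those of $(A_{i-1},B_{i-1})$ and $(A_i,B_i)$. Replacing $(A_i,B_i)$ by $J$ enlarges no gap, so the order of $J$ is at least $|A_i\cap B_i|$. Hence the order of $M$ is at most $|A_{i-1}\cap B_{i-1}|$. Replacing $(A_{i-1},B_{i-1})$ by $M$ enlarges no gap either, and it decreases the second sum. This contradiction proves the claim.

Put $S_i=A_i\cap B_i$. Every vertex now lies either in exactly one gap or in the sets $S_i$ for an interval of indices. For each $i$ take an optimal decomposition of $D[G_i]$ with at least one bag, and add $S_{i-1}\cup S_i$ to all its bags. The $i$-th of these pieces covers $A_i\cap B_{i-1}$. Concatenate the pieces.

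Let $(u,v)$ be an edge, let $i$ be the first piece containing $u$, and let $j$ be the last piece containing $v$. If $j<i$, then $u\notin A_j$ and $v\notin B_j$, which is impossible. If $i<j$, the edge condition holds. If $i=j$, then either both ends lie in $G_i$ or one of them lies in every bag of the piece, and the condition holds again.
\end{proof}

An \emph{$(x,y)$-barrier} is a strong set that meets every path from $x$ to $y$.

\begin{lemma}\label{lem:barrier}
Let $D$ contain a path from $x$ to $y$, and let $\hel(D)\le b$. Every $Y\subseteq V(D)$ has a subset $Y'$ that contains no $(x,y)$-barrier and satisfies $p(Y)\le p(Y')+4b+1$.
\end{lemma}

\begin{proof}
Fix a path $P=(v_1,\dots,v_n)$ from $x$ to $y$. For a barrier $H$ let $\iota(H)$ be the least $i$ with $v_i\in H$. We begin with three facts about barriers $H$, $K$ and $L$.
\begin{enumerate}[label=(\arabic*)]
\item If $H\cap K=\emptyset$ and $\iota(H)<\iota(K)$, then every $x$--$y$ walk has its first vertex of $H\cup K$ in $H$ and its last one in $K$.
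\item In the situation of (1), all barriers $H'\subseteq H$ and $K'\subseteq K$ satisfy $\iota(H')<\iota(K')$.
\item If $\iota(H)\le\iota(K)\le\iota(L)$ and $Q$ is a path from $H$ to $L$, then $K$ meets $H\cup V(Q)\cup L$.
\end{enumerate}
For (1), note that $P$ reaches $H$ before $K$. If some walk had its last vertex of $H\cup K$ in $H$, we could join it to $P$ inside $H$ and avoid $K$. So every walk, including $P$, has this last vertex in $K$. A walk that reached $K$ first could now be joined to $P$ inside $K$ so as to avoid $H$.

For (2), following $P$ to $H$ and then moving inside $H$ gives an $x$--$y$ walk that reaches $H'$ before $K'$. Now apply (1) to $H'$ and $K'$.

If (3) fails, then $P$ avoids $K$ up to its first vertex in $H$, and by (1) also after its last vertex in $L$. Joining these two parts through $H$, $Q$ and $L$ gives an $x$--$y$ walk that avoids $K$.

For $0\le z\le n$ call a barrier $H$ \emph{$z$-early} if $\iota(H)\le z$, and \emph{$z$-late} otherwise. The strong sets that contain both a $z$-early and a $z$-late barrier are barriers, and by (2) they pairwise intersect. Let $S_z$ be a set of at most $b$ vertices that hits all of them. Then no strong component of $D-S_z$ contains barriers of both kinds.

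\medskip\noindent\textbf{Step 1: sweeping backwards.}
Call $z$ \emph{reversible} if there is a directed separation $(A,B)$ of order at most $b$ with no $z$-early barrier in $A\setminus B$ and no $z$-late barrier in $B\setminus A$. The separation $(\emptyset,V(D))$ shows that $n$ is reversible, and $(V(D),\emptyset)$ shows that $0$ is. Taking one separation for each reversible index, in decreasing order, gives a sweep of order $b$.

By Lemma~\ref{lem:sweep} there are consecutive reversible indices $l<r$ and a set $Y_1\subseteq Y$ with $p(Y)\le p(Y_1)+2b$ such that every barrier $H\subseteq Y_1$ satisfies $l<\iota(H)\le r$. Call the barriers with $l<\iota(H)\le r$ \emph{relevant}.

\medskip\noindent\textbf{Claim}: Let $l<z<r$. Let $H$ and $K$ be relevant barriers that avoid $S_z$, with $H$ being $z$-early and $K$ being $z$-late. Then $D-S_z$ has no path from $K$ to $H$.

\medskip
Suppose it has one. By the choice of $S_z$ there is then no path from $H$ to $K$ in $D-S_z$. In the rest of this argument all barriers and paths are understood to avoid $S_z$. Let $F$ be the set of vertices reachable from some barrier $H'$ with $\iota(H')\le\iota(H)$. A barrier that meets $F$ is contained in $F$. Let $L\subseteq F$ be a barrier for which $z'=\iota(L)$ is largest. Then $z'\ge\iota(H)>l$.

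Every $z'$-early barrier $L'$ lies in $F$. This is clear if $\iota(L')\le\iota(H)$. Otherwise it follows from (3), applied to $H'$, $L'$ and $L$, where $H'$ is a barrier with $\iota(H')\le\iota(H)$ that reaches $L$.

On the other hand, $K$ does not lie in $F$. Indeed, if such a barrier $H'$ reached $K$, then (3) applied to $H'$, $H$ and $K$ would show that $H$ reaches $K$. Hence $z'<\iota(K)\le r$.

The directed separation $(V(D)\setminus F,\ F\cup S_z)$ now shows that $z'$ is reversible. As $l<z'<r$, this is a contradiction, and the claim follows.

\medskip\noindent\textbf{Step 2: sweeping forwards.}
For $l<z<r$ let $R_z$ be the set of vertices of $D-S_z$ that can reach, in $D-S_z$, a relevant $z$-early barrier avoiding $S_z$. Put $(A_z,B_z)=(R_z\cup S_z,\ V(D)\setminus R_z)$. Together with $(A_l,B_l)=(\emptyset,V(D))$ and $(A_r,B_r)=(V(D),\emptyset)$ this is a sweep of order $b$.

For $l\le z\le r$, no relevant $z$-early barrier lies in $B_z\setminus A_z$, and by the claim no relevant $z$-late barrier lies in $A_z\setminus B_z$. So every relevant barrier $H$ in the gap $V(D)\setminus(A_{z-1}\cup B_z)$ has $\iota(H)=z$ and contains $v_z$. Lemma~\ref{lem:sweep} yields an index $z$ and a set $Y_2\subseteq Y_1$ with $p(Y_1)\le p(Y_2)+2b$ in which all barriers contain $v_z$. Take $Y'=Y_2\setminus\{v_z\}$.
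\end{proof}

\subsection{Heavy Sets}

The following recursion is a two-terminal variant of the one used for graphs in \cite{GJNW}.

\begin{definition}
Every strong set is \emph{$0$-heavy}. A strong set $X$ is \emph{$(h+1)$-heavy} if for all $s,t\in X$, possibly equal, there are disjoint $h$-heavy sets $H_1,H_2\subseteq X$ such that, for $i=1,2$, some $s$--$t$ walk in $D[X]$ meets $H_i$ and avoids $H_{3-i}$. We call $H_1,H_2$ a \emph{fork} for $(s,t)$.
\end{definition}

Add a vertex $r$ and the edges $(t,r)$ and $(r,s)$ to $D[X]$. A fork then says that the cycle hypergraph branches as seen from $r$: after deleting either set, the other one is still connected to $r$.

\begin{lemma}\label{lem:heavy}
Let $X$ be $h$-heavy and let $s,t\in X$.
\begin{enumerate}
\item Every strong superset of $X$ is $h$-heavy, and $X$ is $g$-heavy for all $g\le h$.
\item If $h\ge1$, some $s$--$t$ path in $D[X]$ avoids an $(h-1)$-heavy subset of $X$.
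\item If $h\ge2$, some strong set $N\subseteq X$ with $s,t\in N$ avoids an $(h-2)$-heavy subset of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), let $h\ge1$ and let $s^*,t^*$ lie in a strong superset. In this superset take a shortest path from $s^*$ to $X$ and a shortest path from $X$ to $t^*$. A fork for their ends in $X$ is a fork for $(s^*,t^*)$. The second statement follows, because $X$ contains an $(h-1)$-heavy set. Part ii) is immediate from the definition.

For iii), take an $s$--$t$ path avoiding an $(h-1)$-heavy set $X'$, and take any $t$--$s$ path in $D[X]$. If the second path meets $X'$, use ii) to reroute it inside $X'$ between its first and its last vertex there. Let $N$ be the union of the two paths.
\end{proof}

\begin{theorem}\label{thm:heavy}
If $\hel(D)\le b$ and $D$ has no $h$-heavy set, then $\dpw(D)+1\le10b^2h$.
\end{theorem}

\begin{proof}
We use induction on $h$. For $h=0$ the digraph is empty. Now let $D$ have no $(h+1)$-heavy set. We may assume that $D$ is strongly connected and nonempty, so that $b\ge1$. There are vertices $s,t$ for which no two $h$-heavy sets form a fork.

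For an $h$-heavy set $H$, let $C(H)$ be the set of vertices that lie on an $s$--$t$ walk avoiding $H$. Let $H$ and $H'$ be disjoint and $h$-heavy. They do not form a fork, so up to symmetry every $s$--$t$ walk that avoids $H$ also avoids $H'$. Thus $C(H)$ and $C(H')$ are comparable by inclusion.

For each inclusion-maximal set of the form $C(H)$ choose one such $H$. The chosen sets pairwise intersect, so they have a hitting set $U$ with $|U|\le b$. For every $h$-heavy set $H$ there is a chosen set $H^*$ with $C(H)\subseteq C(H^*)$. A vertex $u\in U\cap H^*$ does not lie in $C(H)$. Hence $H$ is an $(s,u)$-barrier or a $(u,t)$-barrier.

Apply Lemma~\ref{lem:barrier} successively to the at most $2b$ pairs $(s,u)$ and $(u,t)$ with $u\in U$. We obtain a set $Y$ that contains no $h$-heavy set and satisfies
\[
p(V(D))\le p(Y)+2b(4b+1)\le p(Y)+10b^2 .
\]
The induction hypothesis applies to $D[Y]$.
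\end{proof}

\begin{theorem}\label{thm:lbw}
Every digraph $D$ satisfies $\lbw(D)-1\le\dpw(D)<20(\lbw(D)+1)^3$.
\end{theorem}

\begin{proof}
The lower bound is part of Lemma~\ref{lem:helly}. Fix an ordering that attains $\ell=\lbw(D)$. We claim that, for $j\ge1$, every $2j$-heavy set $X$ contains $j$ disjoint cycles that cross a common cut.

This is clear for $j=1$, as $|X|\ge2$. For $j\ge2$ apply Lemma~\ref{lem:heavy}~iii) to the first and the last vertex of $X$. By induction, the resulting $(2j-2)$-heavy set contains $j-1$ disjoint cycles crossing some cut. The strong set $N$ meets both sides of this cut and provides one more cycle.

So $D$ has no $(2\ell+2)$-heavy set. As $\hel(D)\le\ell+1$, Theorem~\ref{thm:heavy} gives the upper bound.
\end{proof}

\section{Digraphs of Large Directed Pathwidth}

It remains to turn heavy sets into minors. A \emph{tree obstruction of height $k$} is a digraph of one of the following four kinds, see Figure~\ref{fig:trees}.
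\begin{itemize}[itemsep=0pt]
\item A \emph{digon tree} is the bidirection of a subdivision of $T_k$.
\item A \emph{triangle tree} arises from a digon tree by replacing every inner node of $T_k$ with a directed triangle. The two or three digons at that node are attached to distinct vertices of the triangle.
\item The \emph{parallel ladder tree} has a digon on two vertices $\sigma_x,\tau_x$ for every node $x$ of $T_k$. If $x$ has the children $y$ and $y'$, it also has the edges $(\sigma_x,\sigma_y)$, $(\sigma_x,\sigma_{y'})$, $(\tau_y,\tau_x)$ and $(\tau_{y'},\tau_x)$.
\item The \emph{serial ladder tree} has the same digons, joined instead by the edges $(\sigma_x,\sigma_y)$, $(\tau_y,\sigma_{y'})$ and $(\tau_{y'},\tau_x)$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,v/.style={circle,fill,inner sep=1.4pt}]
\begin{scope}
\node[v](a) at (0,1.7){}; \node[v](b) at (-.7,0){}; \node[v](c) at (.7,0){};
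\dg{a}{b}\dg{a}{c}
\node at (0,-.6){\small digon};
\end{scope}
\begin{scope}[xshift=2.8cm]
\node[v](a) at (0,1.7){}; \node[v](u) at (-.5,.95){}; \node[v](w) at (.5,.95){};
\node[v](b) at (-.7,0){}; \node[v](c) at (.7,0){};
\draw[->](a)--(u); \draw[->](u)--(w); \draw[->](w)--(a);
\dg{u}{b}\dg{w}{c}
\node at (0,-.6){\small triangle};
\end{scope}
\begin{scope}[xshift=6.2cm]
\node[v](s) at (-.45,1.7){}; \node[v](t) at (.45,1.7){};
\node[v](s1) at (-1.35,0){}; \node[v](t1) at (-.45,0){};
\node[v](s2) at (.45,0){}; \node[v](t2) at (1.35,0){};
\dg{s}{t}\dg{s1}{t1}\dg{s2}{t2}
\draw[->](s)--(s1); \draw[->](s)--(s2); \draw[->](t1)--(t); \draw[->](t2)--(t);
\node at (0,-.6){\small parallel ladder};
\end{scope}
\begin{scope}[xshift=10.1cm]
\node[v](s) at (-.45,1.7){}; \node[v](t) at (.45,1.7){};
\node[v](s1) at (-1.35,0){}; \node[v](t1) at (-.45,0){};
\node[v](s2) at (.45,0){}; \node[v](t2) at (1.35,0){};
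\dg{s}{t}\dg{s1}{t1}\dg{s2}{t2}
\draw[->](s)--(s1); \draw[->](t1)--(s2); \draw[->](t2)--(t);
\node at (0,-.6){\small serial ladder};
\end{scope}
\end{tikzpicture}
\caption{The four kinds of tree obstructions, at height one.}
\label{fig:trees}
\end{figure}

\begin{theorem}\label{thm:main}
For a class $\mathcal{D}$ of digraphs the following are equivalent:
\begin{enumerate}
\item $\mathcal{D}$ has bounded directed pathwidth,
\item $\mathcal{D}$ has bounded linear directed branchwidth,
\item for some $k$, no member of $\mathcal{D}$ contains the cylindrical grid of order $k$ or a tree obstruction of height $k$ as a butterfly minor, and
\item for some $k$, no member of $\mathcal{D}$ contains the cylindrical grid of order $k$ or $\bi{T_k}$ as a directed minor.
\end{enumerate}
\end{theorem}

The core of this theorem is a quantitative statement that does not use Theorem~\ref{thm:grid}.

\begin{theorem}\label{thm:quant}
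Let $D$ be a digraph, let $k\ge1$, and put $w=\dtw(D)+1$.
\begin{enumerate}
\item If $\dpw(D)\ge60kw^2$, then $\bi{T_k}$ is a directed minor of $D$.
\item If $\dpw(D)\ge450k^2w^2$, then some tree obstruction of height $k$ is a butterfly minor of $D$.
\end{enumerate}
\end{theorem}

We start with the ways in which two or three vertices can be strongly connected. A \emph{tripod} consists of a \emph{centre} and three \emph{legs}, which are bidirected paths, possibly of length zero. The centre is either a single vertex, at which the otherwise disjoint legs start, or a directed triangle, at whose three vertices the disjoint legs start.

Let some vertices of a digraph be declared \emph{terminals}. A \emph{reduction} deletes edges and non-terminals, and contracts edges that are the only outgoing or the only incoming edge of a non-terminal. In such a contraction the non-terminal is merged into the other end. Reductions remain butterfly minor operations when further digraphs are attached at the terminals.

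\begin{lemma}\label{lem:tripod}
A strongly connected digraph with two terminals reduces to a bidirected path between them. With three terminals it reduces to a tripod whose legs end in the terminals.
\end{lemma}

\begin{proof}
Let $G$ be a strongly connected reduction with $|V(G)|+|E(G)|$ minimum. Then no proper strongly connected subdigraph contains all terminals, and every non-terminal has in- and out-degree at least two.

We use the standard laced paths, see also \cite{HKLW}. For distinct vertices $a,b$ of a strongly connected digraph, choose an $a$--$b$ path $P$ and a $b$--$a$ path $Q$ whose union $K$ has as few edges as possible. We call $K$ a \emph{chain} from $a$ to $b$. If $u$ precedes $v$ on both paths, then $Q[u,v]=P[u,v]$, since otherwise rerouting $Q$ along $P$ would save an edge. So the components of $P\cap Q$ are paths, and $P$ and $Q$ visit them in opposite orders. Every vertex of $K$ other than $a$ and $b$ is of one of three types.
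\begin{enumerate}[label=(\alph*)]
\item It forms a component of $P\cap Q$ by itself, and has in- and out-degree two in $K$.
\item It lies on only one of the paths, and has in- and out-degree one in $K$.
\item It lies in a component with at least two vertices. In such a component all vertices but the last have out-degree one in $K$, and all but the first have in-degree one.
\end{enumerate}
If all are of type (a), then $K$ is a bidirected path. If one is of type (b) and the others are of type (a), then $K$ is a bidirected path with one edge subdivided.

Let $K$ be a chain in $G$ between two terminals $a$ and $b$. If there is no third terminal, then $G=K$ and only type (a) occurs, so we are done. Let $c$ be a third terminal. If $c\in V(K)$, then again $G=K$, and only $c$ can fail to be of type (a). Type (c) would need two such vertices. So $G$ is a tripod in which the leg to $c$ has length zero.

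Suppose that $c\notin V(K)$. Identify $V(K)$ to one vertex and take a chain from this vertex to $c$. Together with $K$ it gives a strongly connected subdigraph, which must be all of $G$. By the degree condition the second chain is a bidirected path. Hence $G$ consists of $K$, a bidirected path from some vertex $c'$ to $c$ that is disjoint from $K$, and two edges $(x,c')$ and $(c',y)$ with $x,y\in V(K)$.

A non-terminal with out-degree one in $K$ must be $x$, and one with in-degree one in $K$ must be $y$. A component of type (c) would therefore be the single edge $(x,y)$, and this edge could be deleted. If type (b) occurs, then it occurs only for $x=y$, and $G$ is a tripod with a triangle as its centre. Otherwise $K$ is a bidirected path. Then $x=y$, since else the edge of $K$ that leaves $x$ towards $y$ could be deleted. So $G$ is a tripod with centre $x$.
\end{proof}

A \emph{block tree of height $m$} has distinct vertices $z_x$ for the nodes $x$ of $T_m$, and is the union of strongly connected \emph{blocks} $G_x$, one for each inner node. If $x$ has the children $y$ and $y'$, then $G_x$ contains $z_x$, $z_y$ and $z_{y'}$. The blocks of a node and of its child $y$ share only $z_y$, and all other pairs of blocks are disjoint.

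\begin{lemma}\label{lem:blocks}
Let $k\ge1$. A block tree of height $2k$ contains $\bi{T_k}$ as a directed minor. A block tree of height $4k$ contains a digon tree or a triangle tree of height $k$ as a butterfly minor.
\end{lemma}

\begin{proof}
Let the height be $2n$. Select the root. For every selected inner node $x$ and each child $y$ of $x$, select one child $x'$ of $y$ and call $G_y$ the \emph{link} from $x$ to $x'$. The selected nodes form a copy of $T_n$. Keep only the links and the blocks of selected nodes. By Lemma~\ref{lem:tripod}, each link reduces to a bidirected path of positive length from $z_y$ to $z_{x'}$.

For $n=k$, contract each block of a selected node to a vertex, and contract all digons but one in each link. The result is $\bi{T_k}$.

Now let $n=2k$. Colour a selected inner node red if its block, with its three terminals, reduces to a tripod whose centre is a vertex. Otherwise colour it blue.

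Any such colouring of $T_{p+q}$ contains a downward subdivision of $T_p$ whose branching nodes are red, or one of $T_q$ whose branching nodes are blue. This is trivial if $p=0$ or $q=0$. Otherwise apply induction to both subtrees below the root, lowering $p$ if the root is red and $q$ if it is blue.

Take such a subdivision for $p=q=k$. Keep only the links and blocks along it, where for a leaf $x$ we keep only $z_x$. Reduce the blocks of the branching nodes to tripods of the common type, and those of the subdividing nodes to bidirected paths. Deleting the upper leg of the topmost tripod leaves a digon tree or a triangle tree of height $k$.
\end{proof}

An \emph{instance} is a triple $(X,s,t)$ with $X$ strong and $s,t\in X$. Let $H\subseteq X$ be strong. An \emph{entry} of $H$ is a path in $D[X]$ from $s$ to $H$ that meets $H$ only in its last vertex. An \emph{exit} of $H$ is a path in $D[X]$ from $H$ to $t$ that meets $H$ only in its first vertex.

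If $H_1,H_2$ is a fork for $(s,t)$, then $s,t\notin H_1\cup H_2$, and each $H_i$ has an entry $P_i$ and an exit $Q_i$ that avoid $H_{3-i}$. We call these the \emph{fork paths}. Their ends $s_i,t_i\in H_i$ define the \emph{child instances} $(H_i,s_i,t_i)$.

\begin{lemma}\label{lem:dirminor}
If $D$ has a $6k$-heavy set, where $k\ge1$, then $\bi{T_k}$ is a directed minor of $D$.
\end{lemma}

\begin{proof}
We assign to every node $x$ of $T_{2k}$ an instance $(X_x,s_x,t_x)$ and a strong set $N_x\subseteq X_x$ containing $s_x$ and $t_x$. At depth $j$ the set $X_x$ will be $3(2k-j)$-heavy. The root receives the given set with arbitrary $s_x$ and $t_x$. For a leaf put $N_x=X_x$.

For an inner node, Lemma~\ref{lem:heavy}~iii) gives $N_x$ and a $(3(2k-j)-2)$-heavy set $H\subseteq X_x\setminus N_x$. In $D[X_x]$ take a shortest path from $N_x$ to $H$ and a shortest path from $H$ to $N_x$, with ends $s'$ and $t'$ in $H$. Take a fork for $(s',t')$ in $H$ and give its child instances to the children of $x$.

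Contract each $N_x$ to a vertex $z_x$. The two shortest paths and the four fork paths chosen at $x$ form a strongly connected block $G_x$. Its non-terminals lie in $X_x$, outside $N_x$ and outside the sets of the children. We thus have a block tree of height $2k$, and Lemma~\ref{lem:blocks} applies.
\end{proof}

For butterfly minors we cannot contract the sets $N_x$, and we distinguish two cases. A strong set $H\subseteq X$ is \emph{pinched} in $(X,s,t)$ if some entry of $H$ meets some exit of $H$. The instance is \emph{$g$-open} if no $g$-heavy set is pinched in it.

Openness is inherited. Let $(X,s,t)$ be $g$-open, and let a strong set $H\subseteq X$ have an entry ending in $s'$ and an exit starting in $t'$. Then $(H,s',t')$ is $g$-open, because its entries and exits extend to entries and exits in $(X,s,t)$.

An \emph{$(s,t)$-model} of a ladder tree with root digon $\sigma,\tau$ is a model with $s\in I_\sigma$ and $t\in O_\tau$.

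\begin{lemma}\label{lem:ladder}
Let $g,p,q\ge0$. If $(X,s,t)$ is $g$-open and $X$ is $(g+3(p+q)+2)$-heavy, then $D[X]$ contains an $(s,t)$-model of the parallel ladder tree of height $p$ or of the serial ladder tree of height $q$.
\end{lemma}

\begin{proof}
We use induction on $p+q$. Put $m=g+3(p+q)$, and first build the root digon.

By Lemma~\ref{lem:heavy}~ii), some $t$--$s$ path in $D[X]$ avoids an $(m+1)$-heavy set $X'\subseteq X$. Let $P$ and $Q$ be an entry and an exit of $X'$, with ends $s'$ and $t'$ in $X'$. They are disjoint by openness. So the $t$--$s$ path contains a path $R$ from $Q$ to $P$ whose interior avoids both.

Next, some $s'$--$t'$ path in $D[X']$ avoids an $m$-heavy set $X''\subseteq X'$. In the instance $(X',s',t')$ let $P'$ and $Q'$ be an entry and an exit of $X''$, with ends $s''$ and $t''$ in $X''$. They are disjoint as well, and the $s'$--$t'$ path contains a path $R'$ from $P'$ to $Q'$ whose interior avoids both.

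Let $I_\sigma$ consist of $P$ and of $R$ without its first vertex. Let $O_\sigma$ consist of $P'$ and of $R'$ without its last vertex. Put $I_\tau=Q'$ and $O_\tau=Q$. This is an $(s,t)$-model of a digon, with roots $s'$ and $t'$. It meets $X''$ only in $s''\in O_\sigma$ and $t''\in I_\tau$. If $p=0$ or $q=0$, we are done.

Otherwise take a fork $H_1,H_2$ of $(m-1)$-heavy sets for $(s'',t'')$ in $X''$, with fork paths $P_i$ and $Q_i$. After rerouting $P_2$ along $P_1$ up to the last vertex of $P_2$ that lies on $P_1$, we may assume that $P_1\cup P_2$ is an out-tree. In the same way we make $Q_1\cup Q_2$ an in-tree. By openness, $P_i$ and $Q_i$ are disjoint.

The child instances are $g$-open, and $m-1=g+3(p+q-1)+2$. So the induction hypothesis applies to them with $(p-1,q)$ and with $(p,q-1)$. Any $(s_i,t_i)$-model in $H_i$ extends to an $(s,t)$-model of the same tree, using the disjoint paths $P\cup P'\cup P_i$ and $Q_i\cup Q'\cup Q$.

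\textbf{Case 1}: $P_1\cup P_2$ and $Q_1\cup Q_2$ are disjoint.

Apply induction with $(p-1,q)$. If a child instance yields the serial ladder tree of height $q$, extend it. Otherwise both yield the parallel ladder tree of height $p-1$. Add $(P_1\cup P_2)-\{s_1,s_2\}$ to $O_\sigma$ and $(Q_1\cup Q_2)-\{t_1,t_2\}$ to $I_\tau$. The last edges of the $P_i$ and the first edges of the $Q_i$ complete a model of the parallel ladder tree of height $p$.

\textbf{Case 2}: Up to symmetry, $Q_1$ meets $P_2$.

Let $v$ be the first vertex of $Q_1$ on $P_2$, and put $M=Q_1[t_1,v]\cup P_2[v,s_2]$. Since $v\notin V(P_1)$ and $P_1\cup P_2$ is an out-tree, the path $M$ avoids $P_1$. So $P_1$, an $s_1$--$t_1$ path in $D[H_1]$, and $M$ together form an entry of $H_2$. By openness this entry avoids $Q_2$. Hence $P_1$, $M$ and $Q_2$ are pairwise disjoint.

Apply induction with $(p,q-1)$. If a child instance yields the parallel ladder tree of height $p$, extend it. Otherwise both yield the serial ladder tree of height $q-1$. Add $P_1-s_1$ to $O_\sigma$, add $Q_2-t_2$ to $I_\tau$, and add $M-s_2$ to the out-tree that contains $t_1$. This gives a model of the serial ladder tree of height $q$.
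\end{proof}

\begin{lemma}\label{lem:butterfly}
If $D$ has a $45k^2$-heavy set, where $k\ge1$, then some tree obstruction of height $k$ is a butterfly minor of $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ladder} with $p=q=k$, we may assume the following for all $g\ge0$: every instance whose set is $(g+6k+2)$-heavy has a pinched $g$-heavy set. Put $d=6k+3$ and $m=4k$, so that $(m+1)d\le45k^2$.

We assign instances $(X_x,s_x,t_x)$ to the nodes of $T_m$ such that $X_x$ is $(m+1-j)d$-heavy at depth $j$. The root receives the given set. At a node $x$ of depth $j$ choose a pinched $((m-j)d+1)$-heavy set $H_x$, with an entry $P$ and an exit $Q$ that meet. Let $s'$ and $t'$ be their ends in $H_x$. If $x$ is not a leaf, take a fork for $(s',t')$ in $H_x$ and give its child instances to the children of $x$.

Let $c$ be the first vertex of $Q$ that lies on $P$, and let $c'$ be the last vertex of $Q$ that lies on $P[c,s']$. Define
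\[
S_x=P[c,c'],\qquad U_x=P[s_x,c]\cup Q[c',t_x],\qquad L_x=Q[t',c]\cup P[c',s'].
\]
By the choice of $c$ and $c'$, the \emph{upper part} $U_x$ and the \emph{lower part} $L_x$ are disjoint outside $S_x$. Each of their four paths meets $S_x$ only in its end $c$ or $c'$. If $S_x$ meets $H_x$, then $c=c'=s'=t'$. In every case, $U_x$ avoids $H_x\setminus V(S_x)$.

Let $G$ be the union of all $S_x$, $U_x$, $L_x$ and all fork paths, omitting the upper part of the root and the lower parts of the leaves. Suppose that $S_x$ has at least two vertices. Then it avoids $H_x$. Hence the only fork paths that can meet it are the one ending in $s_x$ and the one starting in $t_x$, and they can meet it only in $c$ and in $c'$, respectively. Thus every vertex of $S_x$ except $c'$ has exactly one outgoing edge in $G$. So butterfly contractions turn every $S_x$ into a single vertex $z_x$.

For an inner node $x$ with children $y$ and $y'$, let $G_x$ consist of $L_x$, the fork paths chosen at $x$, and $U_y$ and $U_{y'}$. This is the union of a closed walk through $z_x$ and $z_y$ and a closed walk through $z_x$ and $z_{y'}$, so it is strongly connected.

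The block $G_x$ lies in $X_x$ and meets $X_y$ only in $U_y$. Apart from $z_y$, the blocks of $y$ and of its descendants lie in $L_y\cup H_y$. So $G_x$ meets them only in $z_y$, and this vertex lies in none of the sets assigned to the children of $y$. Blocks of incomparable nodes lie in disjoint sets. We have found a block tree of height $4k$, and Lemma~\ref{lem:blocks} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Lemma~\ref{lem:helly} gives $\hel(D)\le w$. By Theorem~\ref{thm:heavy}, $D$ has a $6k$-heavy set in case i) and a $45k^2$-heavy set in case ii). Apply Lemmas~\ref{lem:dirminor} and~\ref{lem:butterfly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements i) and ii) are equivalent by Theorem~\ref{thm:lbw}. Each of iii) and iv) bounds the directed treewidth by Theorem~\ref{thm:grid}, and then implies i) by Theorem~\ref{thm:quant}. For the converse implications it suffices, by Lemma~\ref{lem:monotone}, to show that the directed pathwidth of the obstructions tends to infinity with $k$.

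For $\bi{T_k}$ this holds because complete binary trees have unbounded pathwidth \cite{RS}. Contracting suitable cycles turns a digon tree, a triangle tree or the parallel ladder tree of height $k$ into $\bi{T_k}$. Contracting the digons of the serial ladder tree gives a block tree of height $k$, to which Lemma~\ref{lem:blocks} applies.

Finally, consider the cylindrical grid of order $k$ and a set $S$ with $|S|<k/2$. This set misses a radial path in each direction, so all concentric cycles avoiding $S$ lie in one strong component of the grid without $S$. Any two of these components, for different choices of $S$, share a concentric cycle. No set of fewer than $k/2$ vertices hits all of them. By Lemma~\ref{lem:helly} the grid has directed pathwidth at least $k/2-2$.
\end{proof}

The \emph{cycle chain of order $k$} is the bidirected path on $k$ vertices. The \emph{ladder of order $k$} consists of two disjoint paths $(a_1,\dots,a_k)$ and $(b_k,\dots,b_1)$ and a digon on $a_i,b_i$ for every $i$.

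\begin{corollary}\label{cor:chain}
For every $k$, every digraph of sufficiently large directed pathwidth contains the cycle chain or the ladder of order $k$ as a butterfly minor.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to consider the obstructions. In the cylindrical grid keep the concentric cycles and two opposite radial paths. In a tree obstruction keep the part along one path from the root to a leaf. For the serial ladder tree, keep in addition the path through $(\sigma_{y'},\tau_{y'})$ for each sibling $y'$ of a node on that path. Contracting the subdividing vertices leaves a ladder in the grid and in the ladder trees, and a cycle chain in the other two cases.
\end{proof}

Statement iv) of Theorem~\ref{thm:main} describes directed pathwidth by two sequences of digraphs. They form a universal obstruction in the sense of \cite{PPT}. Statement iii) involves all subdivisions of $T_k$, and this cannot be avoided.

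\begin{proposition}\label{prop:nofinite}
There are no finitely many sequences $(H^1_k)_k,\dots,(H^r_k)_k$ of digraphs such that a class has bounded directed pathwidth if and only if, for some $k$, it excludes all of $H^1_k,\dots,H^r_k$ as butterfly minors.
\end{proposition}

\begin{proof}
Suppose there are such sequences. Applying their property to the digraphs of directed pathwidth at most two, we find a $k$ with $\dpw(H^i_k)\ge3$ for all $i$. Let $N$ bound the number of vertices of these $r$ digraphs. The digon trees in which every edge of the binary tree is subdivided $N$ times have unbounded directed pathwidth. So one of them, say $\bi{T}$, contains some $H^i_k$ as a butterfly minor.

We claim that every strong component of a butterfly minor of $\bi{T}$ is isomorphic to the bidirection of a subtree of $T$. Deletions preserve this property. Suppose we contract the only outgoing edge $(u,v)$ of $u$. Inside its strong component, $u$ has no in-neighbour other than $v$. Hence the redirected edges lie on no cycle, and the new strong components are those obtained by deleting $u$. The other kind of contraction is symmetric.

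A subtree of $T$ with at most $N$ vertices has at most one vertex of degree three, and so has pathwidth at most two. Therefore $\dpw(H^i_k)\le2$, a contradiction.
\end{proof}

\section{Concluding Remarks}

We have shown that directed pathwidth is large for only two reasons: large directed treewidth, or branching in the cycle hypergraph. All our bounds are polynomial in the directed treewidth and in the height of the excluded trees. The recent preprint \cite{CILNS} presents a polynomial bound for the function in Theorem~\ref{thm:grid}. With it, the bounds in Theorem~\ref{thm:main} and Corollary~\ref{cor:chain} become polynomial in $k$. Several questions remain.

\begin{itemize}
\item For graphs the bound $O(wk)$ of \cite{GJNW} is optimal. Can $w^2$ be replaced by $w$ in Theorem~\ref{thm:quant}? One factor of $w$ comes from treating the vertices of $U$ one at a time in the proof of Theorem~\ref{thm:heavy}.

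\item Is $\dpw(D)=O(\lbw(D))$? This would match the linear relation between directed treewidth and directed branchwidth in \cite{W}.

\item Our proof does not recognise heavy sets efficiently. Is there a polynomial-time algorithm that returns either a tree obstruction of height $k$ or a directed path decomposition whose width is polynomial in $k$ and $\dtw(D)$?
\end{itemize}

\end{document}
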